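\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A Complex Form of Greene's Criterion for the Existence of Invariant Tori of Volume-Preserving Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Greene's criterion infers the existence of an invariant torus from periodic orbits with nearby rotation vectors. Fox and Meiss gave numerical evidence that it applies to reversible, volume-preserving maps with one action. We prove both directions of a complex form of the criterion, for a class of maps with any number of angles that includes their model and Chirikov's standard map. If the symmetric periodic orbits continue analytically in the perturbation parameter to a fixed complex domain, then they converge to an analytic invariant torus throughout that domain. This requires no smallness, twist or Diophantine condition. For Diophantine rotation vectors, an analytic family of nondegenerate tori exists exactly where the periodic orbits continue without complex bifurcations. The residues then decay exponentially in the length of the shortest resonance. For the standard map the residues alone decide: an analytic family of circles exists on $[0,\eps_1]$ if and only if the residues are analytic and uniformly bounded on a complex neighborhood of this interval.
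\end{abstract}

\section{Introduction}\label{sec:Intro}

An invariant torus of codimension one confines the orbits on either side of it, so one would like to know for which parameters it exists. KAM theory gives an answer for volume-preserving maps that are close to integrable \cite{CS90,Xia92}. Farther from integrability one usually follows Greene \cite{Gre79} and examines periodic orbits whose rotation vectors approach that of the torus.

We will consider maps on $\bT^d\times\bR$, with $d\ge1$ angles and one action, of the form
\begin{equation}\label{eq:Map}
\begin{aligned}
 x'&=x+\Omega(z',\delta),\\
 z'&=z-\eps g(x),
\end{aligned}
\qquad\qquad \Omega(z,\delta)=P(z)-(0,\delta).
\end{equation}
The parameter $\delta\in\bR^{d-1}$ is adjusted to obtain a prescribed rotation vector. When $d=1$, $P(z)=z$ and $g(x)=\sin(2\pi x)$, this is Chirikov's standard map. Fox and Meiss \cite{FM13} studied the three-dimensional normal form of \cite{DM12},
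\begin{equation}\label{eq:Model}
 P(z)=(z+\gamma,\beta z^2),\qquad
 g(x)=a\sin(2\pi x_1)+b\sin(2\pi x_2)+c\sin(2\pi(x_1-x_2)),
\end{equation}
with $\beta,a,b,c\neq0$. They located the breakup of tori by computing the residues of symmetric periodic orbits, continued in $\eps$ from the integrable limit, and conjectured that this procedure is valid.

The difficult part of such a conjecture is to produce a torus from information about periodic orbits. As we recall in \S\ref{sec:Greene}, the known partial justifications of Greene's method deduce the behavior of the residues from assumptions on the limiting invariant set. Here we show that the torus can be produced if the continuation is carried out for complex $\eps$. Informally, our main result is the following.

\begin{quote}
\textbf{Complex Form of Greene's Criterion}: A Diophantine torus of \eqref{eq:Map} continues analytically from $\eps=0$ to $\eps_1$, with nondegenerate twist, if and only if its approximating symmetric periodic orbits continue without bifurcation over a complex neighborhood of $[0,\eps_1]$ that does not shrink with the period. In that case their residues tend to zero.
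\end{quote}

\noindent
Precise statements are given in \S\ref{sec:Results}. In \S\ref{sec:Small} we bound the order at which residues vanish at $\eps=0$, which disproves another conjecture of \cite{FM13}. The tori are constructed in \S\ref{sec:Existence}. The key step is a bound on analytic families of periodic orbits that is independent of the period. It comes from value distribution theory and involves no small denominators. The opposite implication is proved in \S\ref{sec:Converse}. In \S\ref{sec:Std} we show that for the standard map the hypothesis need only be imposed on the residues. We do not prove that small residues at a single real value of $\eps$ imply a torus; see \S\ref{sec:Questions}.

\section{Greene's Residue Criterion}\label{sec:Greene}

Let $F$ be the lift of \eqref{eq:Map} to $\bR^{d+1}$. An $(m,n)$-orbit is one for which $(x_n,z_n)=(x_0+m,z_0)$, where $m\in\bZ^d$ and $\gcd(m_1,\ldots,m_d,n)=1$. Its rotation vector is $\nu=m/n$ and its \emph{residue} is
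\[
 R=\tfrac14\left(d+1-\tr DF^n(x_0,z_0)\right).
\]
This agrees with \cite{Gre79} for $d=1$ and with \cite{FM13} for $d=2$. A vector $\omega$ is \emph{incommensurate} if $p\cdot\omega\notin\bZ$ for all nonzero $p\in\bZ^d$. It is \emph{Diophantine} if $\operatorname{dist}(p\cdot\omega,\bZ)\ge C^{-1}|p|^{-\tau}$ for these $p$ and some $C,\tau>0$. Greene's criterion asserts that the torus with rotation vector $\omega$ exists precisely when the residues stay bounded along good approximations $m_\ell/n_\ell\to\omega$.

For twist maps, MacKay \cite{Mac92} and Falcolini and de la Llave \cite{FL92a} showed that an analytic Diophantine circle forces the residues of nearby orbits to be exponentially small. They also obtained growth of residues from hyperbolicity of a cantorus. Results of the first kind were extended to higher-dimensional symplectic maps \cite{Tom96}, to nontwist maps \cite{DL00} and to conformally symplectic maps \cite{CCFL14}. Arnaud and Berger \cite{AB16} proved that any irrational invariant circle of a $C^{1+\alpha}$ symplectic twist map prevents exponential growth of the residues of minimizing orbits. A different rigorous criterion, based on Sobolev norms of the torus itself, is due to Calleja and de la Llave \cite{CL10}. The later studies of breakup for \eqref{eq:Model} that we know of are numerical \cite{FM16,MS21}.

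The idea of using Greene's method at complex $\eps$ is due to Falcolini and de la Llave \cite{FL92b}, who computed analyticity domains of invariant circles with it. De la Llave and Tompaidis \cite{LT94} argued that the boundaries of these domains are accumulations of branch points, and singularities of the periodic orbits were computed in \cite{CF02}. For the standard map, Berretti and Gentile \cite{BG02} proved that the periodic orbits converge to the circle in a perturbative disk whose radius is controlled by the Bryuno function. We know of no earlier theorem, even for $d=1$, that obtains the torus from the analytic continuation of the periodic orbits alone.

\section{One-Action Maps}\label{sec:Maps}

We assume throughout that
\begin{itemize}
\item[(H1)] $P:\bR\to\bR^d$ is polynomial, $P_1(z)=z+\gamma$, and $q\cdot P$ is nonconstant for each nonzero $q\in\bZ^d$;
\item[(H2)] $g(x)=\sum_{p\in\cP}g_pe^{2\pi ip\cdot x}$, with $g_p\ne0$, is a real, odd trigonometric polynomial, and $\cP$ generates $\bZ^d$.
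\end{itemize}
Both hold for the standard map and for \eqref{eq:Model}. For complex $(\eps,\delta)$, the map $F$ is an automorphism of $\bC^{d+1}$ with $\det DF=1$. We write $y=(z,\delta)\in\bC^d$. The map $y\mapsto\Omega(y)$ has a polynomial inverse, and $\det D\Omega=(-1)^{d-1}$.

Let $\|p\|$ be the least number of elements of $\cP$, with repetition, whose sum is $p$. Degrees of trigonometric polynomials will be measured with this length. The \emph{resonance length} of $\nu\in\bR^d$ is
\[
 L(\nu)=\inf\{\|p\|:\ p\neq0,\ p\cdot\nu\in\bZ\}.
\]
If $\omega$ is Diophantine and $p\cdot\nu\in\bZ$ with $p\ne0$, then $C^{-1}|p|^{-\tau}\le|p|\,|\nu-\omega|$. Thus
\begin{equation}\label{eq:Llower}
 L(\nu)\ge \mathrm{const}\cdot|\nu-\omega|^{-1/(1+\tau)}.
\end{equation}

\subsection{Symmetric Periodic Orbits}\label{sec:Orbits}

We use the symmetry curves and the shooting function of \cite{FM13}. For $j\in\{0,1\}$ let
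\[
 \psi_j(x,y)=2x-j\Omega(y),
\]
so that $\psi_j(x_t,z_t,\delta)=x_t+x_{t-j}$ along an orbit. The fixed sets of the reversors are the sets $\psi_j=k$ with $k\in\bZ^d$. If an orbit lies on this set at time $t_0$, then
\begin{equation}\label{eq:Reflect}
 x_t+x_{2t_0-j-t}=k\qquad\text{for all }t.
\end{equation}
Indeed, since $g$ is odd, $(k-x_{2t_0-j-t},\,z_{2t_0+1-j-t})$ is an orbit, and it agrees with $(x_t,z_t)$ at $t=t_0$.

Fix a \emph{symmetry type} $(j,k)$ with $k\in\{0,1\}^d$, and start an orbit at
\[
 (x_0,z_0,\delta)=\Sigma(y)\equiv\left(\tfrac12(k+j\Omega(y)),\,y\right).
\]
Write $n-j=2\chi-j'$ with $j'\in\{0,1\}$. By \eqref{eq:Reflect}, this is an $(m,n)$-orbit if and only if
\begin{equation}\label{eq:H}
 H(y,\eps)\equiv\psi_{j'}(x_\chi,z_\chi,\delta)-k-m
 =j\Omega(z_0,\delta)+\sum_{t=1}^{\chi}\Omega(z_t,\delta)+\sum_{t=1}^{\chi-j'}\Omega(z_t,\delta)-m
\end{equation}
vanishes. There are $n$ terms $\Omega$ on the right. This gives the first conjecture of \cite{FM13}.

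\begin{lem}\label{lem:PB}
For each real $\eps$, each $(m,n)$ and each symmetry type, $H(\cdot,\eps)$ has a real zero.
\end{lem}
\begin{proof}
For real $y$ we have $|z_t-z_0|\le |t\eps|\max|g|$. Hence $H_1-nz_0$ is bounded, and there is a $Z$ such that $\pm H_1>0$ when $z_0=\pm Z$. For $|z_0|\le Z$, the vector $(H_2,\ldots,H_d)+n\delta$ is bounded. The Poincar\'e--Miranda theorem therefore applies on a large box.
\end{proof}

Since $H(y,0)=n\Omega(y)-m$ has exactly one complex zero, and this zero is simple, there is a unique analytic germ $y(\eps)$ of zeros at $\eps=0$. We call the corresponding family of orbits the \emph{principal branch}. It \emph{continues} to a domain $U\ni0$ if $y(\eps)$ extends holomorphically to $U$. It continues \emph{regularly} if in addition
\[
 J(\eps)=n^{-d}\det D_yH(y(\eps),\eps)
\]
has no zeros in $U$. Zeros of $J$ are the points at which the branch can bifurcate within its symmetry type. We write
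\[
 x_t=\theta_t+u_t,\qquad \theta_t=\tfrac12(k+j\nu)+t\nu .
\]
Then $u_t$ has period $n$, vanishes at $\eps=0$, and satisfies $u_{-j-t}=-u_t$ and
\begin{equation}\label{eq:Orbit}
 \nu+u_t-u_{t-1}=\Omega(z_t,\delta),\qquad z_{t+1}-z_t=-\eps g(\theta_t+u_t).
\end{equation}

\subsection{Invariant Tori}\label{sec:Tori}

Let $\Delta_\nu f(\theta)=f(\theta+\frac\nu2)-f(\theta-\frac\nu2)$. Given a smooth odd function $u:\bT^d\to\bC^d$, a smooth even function $w:\bT^d\to\bC$ and $\delta\in\bC^{d-1}$, set
\[
 K(\theta)=\left(\theta+u(\theta),\,w(\theta-\tfrac\nu2)\right),\qquad
 \cE_\nu(u,w,\delta)=\big(\nu+\Delta_\nu u-\Omega(w,\delta),\ \Delta_\nu w+\eps g(\theta+u)\big).
\]
The equation $\cE_\nu=0$ is equivalent to $F(K(\theta))=K(\theta+\nu)$. The first part, $\cE_\nu^1$, of $\cE_\nu$ is always even, and the second is odd. Since $u$ is odd and periodic, substitution gives
\begin{equation}\label{eq:OnLine}
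 \psi_j\left(K(\tfrac12(k+j\nu)),\delta\right)=k+j\,\cE^1_\nu(\tfrac k2),\qquad k\in\bZ^d.
\end{equation}
This applies at both ends of a half-orbit, because $\theta_0=\frac12(k+j\nu)$ and $\theta_\chi=\frac12(k+m+j'\nu)$.

For incommensurate $\omega$, a \emph{torus} is a solution of $\cE_\omega=0$. An \emph{analytic family} on $U\subset\bC$ is a family of tori for which $u$, $w$ and $\delta$ are holomorphic in $(\theta,\eps)$ on a complex neighborhood of $\bT^d\times U$. We denote the average over $\bT^d$ by $\avg{\cdot}$.

\begin{lem}\label{lem:Embed}
For every torus, $DK$ has complex rank $d$ and $K$ is an embedding of $\bT^d$.
\end{lem}
\begin{proof}
The set on which the rank is less than $d$ is closed and invariant under translation by $\omega$. It is not all of $\bT^d$, since $\avg{\det(\Id+Du)}=1$, so it is empty. If $K(\theta+\alpha)=K(\theta)+(k,0)$ for one $\theta$ and some $k\in\bZ^d$, then this holds on a dense orbit, and hence for all $\theta$. Averaging gives $\alpha=k$.
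\end{proof}

\subsection{The Twist}\label{sec:Twist}

Let $\omega$ be Diophantine. We use the ``automatic reducibility'' of Blass and de la Llave, as described in \cite{FM16}. Choose a smooth vector field $N(\theta)$ such that $W=(DK,N)$ has determinant one. For example, take the complex conjugate of the cofactor vector of $DK$, divided by its squared norm. With a superscript $+$ denoting evaluation at $\theta+\omega$, invariance and volume preservation give
\begin{equation}\label{eq:Frame}
 (W^+)^{-1}DF(K)\,W=\begin{pmatrix}\Id&A\\0&1\end{pmatrix},\qquad
 (W^+)^{-1}\partial_\delta F=\begin{pmatrix}B\\B_0\end{pmatrix},
\end{equation}
which defines the column $A$, the $d\times(d-1)$ matrix $B$ and the row $B_0$.

The last component of $W^{-1}Y$ is $\det(DK,Y)$. If $Y_x(z)$ is a polynomial vector and $Y_z$ is a constant, then for $Y=(Y_x(z),Y_z)$,
\begin{equation}\label{eq:Flux}
 \avg{\det(DK,Y\circ K)}=Y_z .
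\end{equation}
Indeed, the terms containing $Y_x$ are pullbacks of exact $d$-forms. In particular $\avg{B_0}=0$, so there is a unique smooth row $h$ with $h^+-h=B_0$ and $\avg h=0$. The \emph{twist} of the torus is
\begin{equation}\label{eq:Twist}
 T=\det\big(\avg A,\ \avg{Ah+B}\big),
\end{equation}
and the torus is \emph{nondegenerate} if $T\ne0$. At $\eps=0$ we have $T=\det D\Omega=\pm1$.

Replacing $N$ by $N+DK\,\rho(\theta)$ adds $\rho-\rho^+$ to $A$ and $\rho h-\rho^+h^+$ to $Ah+B$. Hence $T$ does not depend on $N$. In an analytic family we may take $N_\eps=N_{\eps_0}/\det(DK_\eps,N_{\eps_0})$ near any $\eps_0$, so $T(\eps)$ is holomorphic.

\subsection{The Complex Criterion}\label{sec:Results}

Let $\nu_\ell=m_\ell/n_\ell\to\omega$. Let $\Gamma_\ell$ be a principal branch of $(m_\ell,n_\ell)$-orbits, of any symmetry type, with residue $R_\ell(\eps)$. Let $U\ne\bC$ be a simply connected domain containing $0$, let $\zeta$ map $U$ conformally onto the unit disk with $\zeta(0)=0$, and put $U_r=\{\eps:|\zeta(\eps)|<r\}$.

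\begin{thm}[Existence of Tori]\label{thm:Exist}
Suppose that $\omega$ is incommensurate and that every $\Gamma_\ell$ continues to $U$. Then there is an analytic family of tori on $U$ with rotation vector $\omega$. It is holomorphic on the set
\begin{equation}\label{eq:Strip}
 |\zeta(\eps)|\,\exp\Big(2\pi\max_{p\in\cP}|p\cdot\im\theta|\Big)<1 .
\end{equation}
Moreover $\delta_\ell\to\delta$ and $\max_t|u^\ell_t-u(\theta^\ell_t)|\to0$, locally uniformly in $U$. On the interval of $U\cap\bR$ containing $0$, the tori are real, embedded, rotational invariant tori of \eqref{eq:Map}.
\end{thm}

For the converse we need
\begin{equation}\label{eq:Good}
 \omega\text{ is Diophantine, and }\ |\nu_\ell-\omega|=\cO(n_\ell^{-\kappa})\ \text{ for some }\kappa>0 .
\end{equation}

\begin{thm}[Complex Criterion]\label{thm:Main}
Under \eqref{eq:Good}, the following are equivalent.
\begin{itemize}
\item[(a)] There is an analytic family of nondegenerate tori on $U$ with rotation vector $\omega$.
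\item[(b)] For each $r<1$, all but finitely many $\Gamma_\ell$ continue regularly to $U_r$, with uniformly bounded residues.
\item[(c)] For each $r<1$, infinitely many $\Gamma_\ell$ continue regularly to $U_r$.
\end{itemize}
When these hold,
\begin{equation}\label{eq:Rate}
 \limsup_{\ell\to\infty}|R_\ell(\eps)|^{1/L(\nu_\ell)}\le|\zeta(\eps)|<1,\qquad \eps\in U .
\end{equation}
\end{thm}

The spiral mean sequences of \cite{FM13} have $\tau=2$ and $\kappa=\frac32$. For these, \eqref{eq:Llower} and \eqref{eq:Rate} show that the residues decay exponentially in $\sqrt{n_\ell}$.

Define the \emph{analytic threshold} $\eps_a(\omega)\ge0$ to be the supremum of those $\eps_1$ for which there is an analytic family of nondegenerate tori on a neighborhood of $[0,\eps_1]$. Applying Th.~\ref{thm:Main} to convex neighborhoods of this interval gives the following.

\begin{cor}\label{cor:Threshold}
Assume \eqref{eq:Good} and fix $\eps_1>0$. Let $\rho_\ell\ge0$ be the supremum of those $\rho$ for which $\Gamma_\ell$ continues regularly to $\{\eps:\operatorname{dist}(\eps,[0,\eps_1])<\rho\}$. If $\eps_1<\eps_a(\omega)$, then $\liminf\rho_\ell>0$. If $\eps_1\ge\eps_a(\omega)$, then $\rho_\ell\to0$.
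\end{cor}

Thus $\eps_a$ is the first point at which complex bifurcations or singularities of the periodic orbits close in on the positive axis, much as the zeros of a partition function do at a phase transition \cite{YL52}. This point depends neither on the symmetry type nor on the approximating sequence.

\begin{thm}[Residue Criterion for the Standard Map]\label{thm:Std}
For the standard map, a principal branch continues to a domain containing $0$ if and only if its residue extends holomorphically to that domain. Under \eqref{eq:Good}, $\eps_1\in[0,\eps_a(\omega))$ if and only if there is a complex neighborhood of $[0,\eps_1]$ to which all but finitely many $R_\ell$ extend as uniformly bounded holomorphic functions.
\end{thm}

\section{Residues for Small $\eps$}\label{sec:Small}

A superscript $(r)$ will denote the coefficient of $\eps^r$. We first recall the Lindstedt series. For any $\nu$, the equation $\cE_\nu=0$ can be solved at each order $r<L(\nu)$ by real trigonometric polynomials $u^{(r)}$ and $w^{(r)}$ of degree at most $r$. At order zero, $u^{(0)}=0$ and $\Omega(w^{(0)},\delta^{(0)})=\nu$. At order $r$ the equations are
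\[
 \Delta_\nu w^{(r)}=-[g(\theta+u)]^{(r-1)},\qquad
 \Delta_\nu u^{(r)}=P'(w^{(0)})w^{(r)}-(0,\delta^{(r)})+\cdots,
\]
where the omitted terms are known, even and of degree at most $r$. The operator $\Delta_\nu$ multiplies the harmonic $p$ by $2i\sin(\pi p\cdot\nu)$, which is nonzero for $0<\|p\|<L(\nu)$. The first right side is odd, so it determines $w^{(r)}$ up to a constant. Since $D\Omega$ is invertible, exactly one choice of this constant and of $\delta^{(r)}$ gives the second right side zero average. The odd function $u^{(r)}$ is then determined.

For incommensurate $\omega$, the same argument shows that every analytic family of tori near $\eps=0$ has this Taylor series. There is therefore at most one analytic family on $U$, and it is real on the interval of $U\cap\bR$ containing $0$.

\begin{lem}\label{lem:Order}
For a principal branch with rotation vector $\nu$,
\begin{itemize}
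\item[(i)] the sequences $u^{(r)}_t$ and $z^{(r)}_t$ are linear combinations of the $e^{2\pi ip\cdot\theta_t}$ with $\|p\|\le r$, for every $r\ge0$;
\item[(ii)] $R(\eps)=\cO(\eps^{L(\nu)})$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\cT_r$ be the span in (i). It is spanned by characters of $\bZ/n\bZ$, including the trivial one. Hence an $n$-periodic sequence lies in $\cT_r$ whenever its first difference does. Also $\cT_r\cT_s\subset\cT_{r+s}$. If (i) holds below order $r$, then $[g(\theta_t+u_t)]^{(r-1)}\in\cT_r$. The two equations \eqref{eq:Orbit} give $z^{(r)}\in\cT_r$ and then $u^{(r)}\in\cT_r$.

For (ii), put $L=L(\nu)$ and let $(K,\delta)$ be the Lindstedt series through order $L-1$. Then $F^t(K(\theta))=K(\theta+t\nu)+\cO(\eps^L)$ for each $t$, and this may be differentiated in $\theta$. Let $\tilde y$ consist of the last $d$ coordinates of $(K(\theta_0),\delta)$. By \eqref{eq:OnLine}, $\Sigma(\tilde y)=(K(\theta_0),\delta)+\cO(\eps^L)$ and $H(\tilde y,\eps)=\cO(\eps^L)$. The zero of $H$ is simple, so $y(\eps)=\tilde y+\cO(\eps^L)$.

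It follows that $DF^nDK(\theta_0)=DK(\theta_0)+\cO(\eps^L)$ on the principal branch. Complete $DK(\theta_0)$ to a basis with the vertical unit vector. In this basis the first $d$ columns of $DF^n$ are those of the identity, up to $\cO(\eps^L)$. Since the determinant is one, the last diagonal entry is $1+\cO(\eps^L)$.
\end{proof}

For the force \eqref{eq:Model} there are seven vectors with $\|p\|\le1$, and $L(\nu)\le2$ exactly when two of them give the same value of $p\cdot m$ modulo $n$. This must happen when $n\le6$. For each of the eighteen orbits whose small-$\eps$ exponent is listed in \cite[\S5]{FM13}, that exponent equals $L(\nu)$. However, for $(m,n)=(1,3,7)$ the values $0,\pm1,\pm2,\pm3$ are distinct, so $R=\cO(\eps^3)$. Thus the conjecture of \cite{FM13} that every residue grows initially as $\eps$ or $\eps^2$ is false. By \eqref{eq:Llower}, the order of vanishing is unbounded.

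\section{From Periodic Orbits to Tori}\label{sec:Existence}

The mechanism behind Th.~\ref{thm:Exist} is the following. By \eqref{eq:Orbit}, the force is no larger than a multiple of $\max_t|u_t|$. On the other hand, a large holomorphic function that vanishes at the origin has a large imaginary part somewhere, and this ought to make the force exponentially large. When $d\ge2$ the exponentials in $g$ can cancel, and we must show that they cannot do so all along an orbit.

\subsection{Exponential Sums}

Fix sequences $\lambda_\ell\to\infty$ and $r_\ell\ge\frac12$ with $r_\ell+1/\lambda_\ell<1$. Suppressing the index $\ell$, let
\[
 D(s)=\{\zeta:|\zeta|\le r+s/\lambda\},\qquad 0\le s\le1 .
\]
A sequence $f=(f_\ell)$ of holomorphic functions on the unit disk will be called
\begin{itemize}
\item \emph{small} if $|f|\le\lambda^C$ on $D(s)$;
\item \emph{moderate} if $|f|\le\exp(\lambda^C)$ on $D(s)$;
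\item \emph{solid} if it is moderate and $\max_{D(0)}|f|\ge\exp(-\lambda^C)$.
\end{itemize}
Each inequality is to hold for some constants $s>0$ and $C$, and all large $\ell$. The small sequences and the moderate sequences each form a ring, which by Cauchy's estimate is closed under differentiation. The exponential of a small sequence is moderate.

\begin{lem}\label{lem:Borel}
Let $N\ge1$, let $a_1,\ldots,a_N$ be solid, and let $\phi_1,\ldots,\phi_N$ be moderate with $\phi_i(0)=0$. If $\sum a_ie^{\phi_i}$ is moderate, then along a subsequence one of the $\phi_i$, or one of the differences $\phi_i-\phi_{i'}$ with $i\ne i'$, is small.
\end{lem}

This is a quantitative version of Borel's theorem on exponential sums \cite{Bor97}, in the spirit of the results of Bloch and Cartan for the disk \cite{Blo26,Car28}. It is proved in App.~\ref{app:Borel}.

\subsection{A Bound Independent of the Period}

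\begin{lem}\label{lem:Bound}
Under the hypotheses of Th.~\ref{thm:Exist}, the functions $u^\ell_t$ are bounded on each compact subset of $U$, uniformly in $t$ and $\ell$.
\end{lem}
\begin{proof}
Use $\zeta$ as the variable and let $M_\ell(r)=\max_t\max_{|\zeta|\le r}|u^\ell_t|$. This is finite because $u^\ell_t$ is periodic in $t$. Suppose that $M_\ell(r_*)\to\infty$ along a subsequence, for some $r_*\in[\frac12,1)$.

\emph{Choice of disks.} Start at $r=r_*$, and replace $r$ by $r'=r+1/\log M_\ell(r)$ for as long as $M_\ell(r')>M_\ell(r)^2$. Each step is at most half the previous one. All of the radii are therefore below $r_*+2/\log M_\ell(r_*)$, which is less than $\frac12(1+r_*)$ for large $\ell$. Since $M_\ell$ is finite there, the process stops at some $r_\ell$. Put $\lambda_\ell=\log M_\ell(r_\ell)$. Then $|u_t|\le e^{2\lambda}$ on $D(1)$ for all $t$. After shifting the origin of time for each $\ell$, we also have
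\begin{equation}\label{eq:Big}
 \max_{D(0)}|u_0|=e^{\lambda}.
\end{equation}
Passing to a subsequence, there is a $\theta_*$ such that $\theta_t\to\theta_*+t\omega$ in $\bT^d$ for each fixed $t$.

By \eqref{eq:Orbit}, $-\eps g(x_t)$ is the second difference of the first component of $u_t$. Moreover $|\eps|$ is bounded away from zero on $\partial D(1)$. By the maximum principle, for each fixed $t$ the sum
\begin{equation}\label{eq:Sum}
 g(x_t)=\sum_{p\in\cP}g_pe^{2\pi ip\cdot\theta_t}e^{\phi_p},\qquad \phi_p=2\pi i\,p\cdot u_t,
\end{equation}
is moderate. Its coefficients have fixed nonzero moduli, so Lem.~\ref{lem:Borel} shows that
\begin{equation}\label{eq:Weak}
 \text{for each $t$, along a subsequence, $q\cdot u_t$ is small for some nonzero $q\in\bZ^d$.}
\end{equation}

\emph{Times without cancellation.} Call $\theta\in\bT^d$ \emph{good} if $\sum_{p\in S}g_pe^{2\pi ip\cdot\theta}\ne0$ for every nonempty $S\subset\cP$. The good points form an open, dense set. We claim that if $\theta_*+t\omega$ is good, then the whole vector $u_t$ is small along a subsequence.

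Pass to a subsequence on which each $\phi_p$ and each $\phi_p-\phi_{p'}$ either is small or has no small subsequence. Delete from \eqref{eq:Sum} the terms with $\phi_p$ small; the remaining sum is still moderate. Group its terms into classes $S$, with $p$ and $p'$ in the same class when $\phi_p-\phi_{p'}$ is small. Choosing $p_S\in S$, the sum becomes $\sum_S a_Se^{\phi_{p_S}}$, where
\[
 a_S=\sum_{p\in S}g_pe^{2\pi ip\cdot\theta_t}e^{\phi_p-\phi_{p_S}}.
\]
Each $a_S$ is moderate, and $a_S(0)$ has a nonzero limit because $\theta_*+t\omega$ is good. Thus $a_S$ is solid. If there were any class at all, Lem.~\ref{lem:Borel} would be contradicted. So every $\phi_p$ is small, and the claim follows from (H2).

\emph{Propagation along the orbit.} The backward orbit of $\theta_*$ under translation by $\omega$ is dense. Hence there is a $t_0<0$ for which $\theta_*+t_0\omega$ and $\theta_*+(t_0-1)\omega$ are both good. Along a subsequence, $u_{t_0}$ and $u_{t_0-1}$ are small. Since $\Omega^{-1}$ is polynomial, \eqref{eq:Orbit} shows that $\delta$ is small.

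Now suppose that $u_{t-1}$ is small, and take $q$ and a further subsequence from \eqref{eq:Weak}. Then
\[
 q\cdot P(z_t)=q\cdot\big(\nu+u_t-u_{t-1}+(0,\delta)\big)
\]
is small. By (H1), $q\cdot P$ is a nonconstant polynomial, so $z_t$ is small. Hence so is $u_t=u_{t-1}+\Omega(z_t,\delta)-\nu$. After $|t_0|$ steps we find that $u_0$ is small along a subsequence, contradicting \eqref{eq:Big}.
\end{proof}

\subsection{The Limiting Torus}

\begin{proof}[Proof of Th.~\ref{thm:Exist}]
For each of the $n_\ell$ values of $p\cdot m_\ell$ modulo $n_\ell$, choose one $p$ with $\|p\|$ minimal, and call the set of these $\Lambda_\ell$. The discrete Fourier expansion
\[
 u^\ell(\theta,\eps)=\sum_{p\in\Lambda_\ell}\hat u^\ell_p(\eps)e^{2\pi ip\cdot\theta},\qquad
 \hat u^\ell_p=\frac1{n_\ell}\sum_{t=0}^{n_\ell-1}u^\ell_te^{-2\pi ip\cdot\theta^\ell_t},
\]
satisfies $u^\ell(\theta^\ell_t,\eps)=u^\ell_t(\eps)$. By Lem.~\ref{lem:Order}(i), $\hat u^\ell_p$ vanishes to order at least $\|p\|$ at $\eps=0$. By Lem.~\ref{lem:Bound} and the Schwarz lemma, for each $r<1$,
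\[
 |\hat u^\ell_p(\eps)|\le C_r\left(|\zeta(\eps)|/r\right)^{\|p\|},\qquad \eps\in U_r,
\]
with $C_r$ independent of $\ell$ and $p$. The $u^\ell$ are therefore locally uniformly bounded on the set \eqref{eq:Strip}. By \eqref{eq:Orbit}, the $\delta_\ell$ are locally uniformly bounded on $U$. Let $(u,\delta)$ be the limit of a subsequence given by Montel's theorem, and put $w=\omega_1-\gamma+\Delta_\omega u_1$, where $u_1$ is the first component of $u$.

Since $\nu_\ell\to\omega$ and $\omega$ is incommensurate, each $\theta\in\bT^d$ is the limit of some sequence $\theta^\ell_{t_\ell}$. Taking limits in $u_{-j-t}=-u_t$, with $\theta_{-j-t}=k-\theta_t$, shows that $u$ is odd, so $w$ is even. Taking limits in \eqref{eq:Orbit} gives $\cE_\omega(u,w,\delta)=0$. By \S\ref{sec:Small} the family is unique, so the whole sequence converges, and the family is real on the stated interval. The tori are embedded by Lem.~\ref{lem:Embed}.
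\end{proof}

\section{From Tori to Periodic Orbits}\label{sec:Converse}

In this section we assume \eqref{eq:Good}. As in \cite{Mac92,FL92a,Tom96}, we use a normal form near the torus. A finite order suffices, since the exponential estimate will follow from Lem.~\ref{lem:Order}. Let $Q\subset\bC$ be compact, and suppose that for each $\eps\in Q$ we have a nondegenerate torus, depending continuously on $\eps$ in the $C^\infty$ topology. All constructions below are continuous in $\eps$, and all estimates are uniform on $Q$.

\subsection{Normal Form}

The linearization of $\cE_\omega$ at the torus is
\[
 \cL(\xi,\eta,\mu)=\big(\Delta_\omega\xi-P'(w)\eta+(0,\mu),\ \Delta_\omega\eta+\eps Dg(\theta+u)\xi\big).
\]

\begin{lem}\label{lem:Linear}
If $f_1$ is smooth and even and $f_2$ is smooth and odd, then $\cL(\xi,\eta,\mu)=(f_1,f_2)$ has a smooth solution with $\xi$ odd, $\eta$ even and $\mu$ constant.
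\end{lem}
\begin{proof}
First ignore parity, and replace $f_2$ by $f_2-c_0$ with $c_0$ a constant. In terms of $X(\theta)=(\xi(\theta),\eta(\theta-\frac\omega2))$ and $Y=(P'(z),1)$, the equation reads
\begin{equation}\label{eq:Lin}
 X^+-DF(K)X-\partial_\delta F\,\mu=E,
\end{equation}
where $E=(f_1(\theta+\frac\omega2),0)+(f_2-c_0)\,Y\circ K^+$. Write $X=W(\alpha,v+h\mu)$ and $E=W^+(e_1,e_2)$. By \eqref{eq:Frame}, equation \eqref{eq:Lin} becomes
\begin{equation}\label{eq:Triangular}
 v^+-v=e_2,\qquad \alpha^+-\alpha=Av+(Ah+B)\mu+e_1 .
\end{equation}
By \eqref{eq:Flux}, there is a unique $c_0$ for which $\avg{e_2}=0$. Since $\omega$ is Diophantine, $v$ is then determined up to its average. Since $T\neq0$, there is a unique choice of $\avg v$ and $\mu$ for which the second equation is solvable, and we take $\avg\alpha=0$.

We now have a solution with right side $(f_1,f_2-c_0)$. Its reflection $(-\xi(-\theta),\eta(-\theta),\mu)$ has right side $(f_1,f_2+c_0)$. The mean of the two is the required solution.
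\end{proof}

We can now solve $\cE_{\omega+I}=0$ as a formal power series in $I\in\bR^d$, since at each order the equation has the form in Lem.~\ref{lem:Linear}. Truncate the series at an order greater than $10/\kappa+1$, and let $\Phi(\theta,I)=(K(\theta,I),\delta(I))\in\bC^{2d}$. Let $G(x,z,\delta)=(F(x,z),\delta)$. By construction and by \eqref{eq:OnLine}, the two functions
\begin{equation}\label{eq:NF}
 G(\Phi(\theta,I))-\Phi(\theta+\omega+I,I),\qquad
 \psi_j\big(\Phi(\tfrac12(k+j\omega+jI),I)\big)-k
\end{equation}
are $\cO(|I|^{10/\kappa})$, together with their first derivatives.

Differentiating the first of these in $I$ at $I=0$ shows that $(\partial_IK,\partial_I\delta)$ solves \eqref{eq:Lin} with $E=-DK^+$. In \eqref{eq:Triangular} we then have $e_2=0$ and $e_1=-\Id$. Thus the row $v$ is constant, and $\avg Av+\avg{Ah+B}\mu=\Id$. Since $\det W=1$,
\begin{equation}\label{eq:DetPhi}
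 \det D\Phi(\theta,0)=\det\begin{pmatrix}v+h\mu\\ \mu\end{pmatrix}=\det\begin{pmatrix}v\\ \mu\end{pmatrix}=\frac1T .
\end{equation}

Next evaluate at $(\theta,I)=(\frac12(k+j\omega),0)$, and let $\Psi_{j,k}=D_\theta[\psi_j(K(\theta),\delta)]$ there. This $d\times d$ matrix depends only on the torus, on $j$, and on $k$ modulo $2$. Differentiating the second function in \eqref{eq:NF} gives
\[
 D\psi_j\,D\Phi=\Psi_{j,k}\left(\Id,\,-\tfrac j2\Id\right).
\]
The left side has rank $d$, so $\Psi_{j,k}$ is invertible. Since $D\psi_jD\Sigma=0$, there is a $d\times d$ matrix $Z$ such that
\[
 D\Phi^{-1}D\Sigma=\begin{pmatrix}\frac j2Z\\ Z\end{pmatrix},\qquad\text{and so}\qquad
 D(\psi_j,y)\,D\Phi\begin{pmatrix}\Id&\frac j2Z\\0&Z\end{pmatrix}=\begin{pmatrix}\Psi_{j,k}&0\\ *&\Id\end{pmatrix}.
\]
The map $(x,y)\mapsto(\psi_j,y)$ has Jacobian determinant $2^d$. With \eqref{eq:DetPhi} this yields
\begin{equation}\label{eq:DetZ}
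 \det Z=2^{-d}\,T\det\Psi_{j,k}\neq0 .
\end{equation}

\subsection{Nearby Periodic Orbits}

\begin{lem}\label{lem:Shadow}
For large $\ell$ there is a continuous function $y_\ell:Q\to\bC^d$ whose values are simple zeros of the function \eqref{eq:H} for $(m_\ell,n_\ell)$. Uniformly on $Q$, the corresponding orbits approach the torus, their residues tend to zero, and
\begin{equation}\label{eq:Jlimit}
 n_\ell^{-d}\det D_yH=4^{-d}\,T\,\det\Psi_{j,k}\,\det\Psi_{j',k+m_\ell}+o(1).
\end{equation}
\end{lem}
\begin{proof}
Drop the index $\ell$ and take $I=\nu-\omega$, so that the errors in \eqref{eq:NF} are $\cO(n^{-10})$. Set
\[
 \bar X_t=\Phi(\theta_t,I),\qquad M_t=D\Phi(\theta_t,I),\qquad
 S=\begin{pmatrix}\Id&\Id\\0&\Id\end{pmatrix},\qquad G_t=M_{t+1}SM_t^{-1}.
\]
The $M_t$ and their inverses are bounded, by \eqref{eq:DetPhi}. Hence any product of at most $n$ consecutive $G_t$ is $\cO(n)$. Also $G(\bar X_t)=\bar X_{t+1}+\cO(n^{-10})$ and $DG(\bar X_t)=G_t+\cO(n^{-10})$.

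Let $X_t=\bar X_t+e_t$ be a true orbit of $G$ with $e_0=\cO(n^{-8})$. As long as $|e_t|\le n^{-5}$, we have $e_{t+1}=G_te_t+\cO(n^{-10})$. Induction then gives
\begin{equation}\label{eq:Error}
 e_t=\cO(n|e_0|+n^{-8})=\cO(n^{-7}),\qquad 0\le t\le n .
\end{equation}
Thus $DG(X_t)=G_t+\cO(n^{-7})$. In the product of these matrices, the terms containing $i$ errors have total norm at most $n^i(Cn)^{i+1}(Cn^{-7})^i$. Summing over $i\ge1$,
\begin{equation}\label{eq:Product}
 DG^t(X_0)=M_tS^tM_0^{-1}+\cO(n^{-4}),\qquad 0\le t\le n .
\end{equation}

Let $\bar y$ consist of the last $d$ coordinates of $\bar X_0$. By \eqref{eq:NF}, $\Sigma(\bar y)=\bar X_0+\cO(n^{-10})$ and $\psi_{j'}(\bar X_\chi)=k+m+\cO(n^{-10})$. So \eqref{eq:Error} gives $H(\bar y,\eps)=\cO(n^{-8})$. The upper right block of $S^\chi/n$ tends to $\frac12\Id$, and the other blocks tend to zero. Therefore, on the ball $|y-\bar y|\le n^{-8}$,
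\[
 n^{-1}D_yH=n^{-1}D\psi_{j'}\,DG^\chi\,D\Sigma=\tfrac12\Psi_{j',k+m}Z+o(1).
\]
The map $y\mapsto y-2(n\Psi_{j',k+m}Z)^{-1}H(y,\eps)$ thus has Lipschitz constant $o(1)$ on this ball, and it moves the center by $\cO(n^{-9})$. Its fixed point $y_\ell$ is a simple zero of $H$ and is continuous in $\eps$. Equation \eqref{eq:Jlimit} follows from \eqref{eq:DetZ}.

Finally $M_n=M_0$, so \eqref{eq:Product} gives $\tr DG^n=2d+\cO(n^{-4})$. Since $\tr DG^n=\tr DF^n+d-1$, the residue tends to zero.
\end{proof}

\subsection{Proof of the Criterion}

\begin{proof}[Proof of Th.~\ref{thm:Main}]
Assume (a), and apply Lem.~\ref{lem:Shadow} with $Q=\overline{U_r}$. A continuous family of simple zeros is holomorphic, by the implicit function theorem. It is the principal branch, since $H(\cdot,0)$ has only one zero. This proves (b), with $|R_\ell|\le1$ on $U_r$ for large $\ell$. By Lem.~\ref{lem:Order}(ii) and the Schwarz lemma,
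\[
 |R_\ell(\eps)|\le\left(|\zeta(\eps)|/r\right)^{L(\nu_\ell)},\qquad\eps\in U_r .
\]
Letting $\ell\to\infty$ and then $r\to1$ gives \eqref{eq:Rate}. Clearly (b) implies (c).

Assume (c). Theorem~\ref{thm:Exist} gives an analytic family on each $U_r$, and by uniqueness these define a family on $U$. Its twist is holomorphic and $T(0)\ne0$, so the zeros of $T$ are isolated. Suppose that $T(\eps_0)=0$. Let $Q$ consist of a small circle about $\eps_0$ and an arc joining it to $0$, both avoiding the zeros of $T$. Choose $r$ with $Q\subset U_r$. Choose a subsequence for which $\Gamma_\ell$ continues regularly to $U_r$, and for which $j$, $j'$, $k$ and $m_\ell$ modulo $2$ are constant.

The subset of $Q$ on which the principal branch agrees with the zero $y_\ell$ of Lem.~\ref{lem:Shadow} contains $0$ and is closed. It is also open in $Q$, because $y_\ell$ is simple. So the two agree on $Q$. By \eqref{eq:Jlimit}, $J_\ell$ converges uniformly on the circle to $4^{-d}T\det\Psi_{j,k}\det\Psi_{j',k+m_\ell}$. This function is holomorphic on $U$, has no zero on the circle, and vanishes at $\eps_0$. By Rouch\'e's theorem, $J_\ell$ has a zero inside the circle for large $\ell$. This contradicts regularity, so (a) holds.
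\end{proof}

\section{Residue Criterion for the Standard Map}\label{sec:Std}

For the standard map, the zeros of $H$ correspond to the $n$-periodic sequences with $u_{-j-t}=-u_t$ that solve
\begin{equation}\label{eq:FK}
 2u_t-u_{t+1}-u_{t-1}=\eps\sin(2\pi x_t),\qquad x_t=\theta_t+u_t .
\end{equation}
We fix $(m,n)$ and the symmetry type, and show that an orbit cannot escape to infinity unless its residue is unbounded.

\begin{lem}\label{lem:Escape}
Let $\eps(s)$, $0\le s\le1$, parameterize a line segment in $\bC$, and let $u(s)$, $0\le s<1$, be a continuous family of symmetric solutions of \eqref{eq:FK}. If the residue is bounded, then so is $u$.
\end{lem}
\begin{proof}
\emph{The real part is bounded.} The sequence $u$ is determined by its values at the \emph{free} sites, $0<t+\frac j2<\frac n2$. If there are none, then $u=0$. Otherwise, the sequence $\sigma_t=\sin(2\pi(t+\frac j2)/n)$ has the same symmetry as $u$, and both $\sigma_t$ and $2\sigma_t-\sigma_{t+1}-\sigma_{t-1}$ are positive at the free sites.

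Suppose first that $\re\eps\ge0$. For large $M$, choose $b_t^\pm$ with $|b^\pm_t\mp M\sigma_t|\le1$ and $\theta_t+b_t^\pm\equiv\mp\frac14$ modulo $1$. Consider the box in which $b_t^-\le\re u_t\le b_t^+$ at all free sites. On the face $\re u_t=b_t^+$ we have $\sin(2\pi x_t)=-\cosh(2\pi\im u_t)$, so the right side of \eqref{eq:FK} has nonpositive real part. Each neighbor of $t$ is free, or has $u=\sigma=0$, or is a mirror image of $t$. In every case $\re u_{t\pm1}\le M\sigma_{t\pm1}+1$. The real part of the left side is therefore at least
\[
 M(2\sigma_t-\sigma_{t+1}-\sigma_{t-1})-4>0 .
\]
So there is no solution on this face, and likewise none on the opposite face. A continuous family that starts inside such a box stays there. For $\re\eps\le0$, interchange $\frac14$ and $-\frac14$. A segment splits into at most two pieces of these kinds, so $\re u(s)$ is bounded.

\emph{The imaginary part.} Let $v_t=\im u_t$ and $v=\max|v_t|$. Equation \eqref{eq:FK} now gives $|\eps|\sinh(2\pi v)\le C+4v$. Suppose that $v\to\infty$ along a sequence of values of $s$. Then $\eps\to0$, and $\eps\ne0$ because the only solution at $\eps=0$ is $u=0$. With $\Lambda=\frac1{2\pi}\log(1/|\eps|)$, we get $v\le\Lambda+\cO(\log\Lambda)$.

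Let $V_t=2\pi\eps\cos(2\pi x_t)$. Both $|V_t|/2\pi$ and the modulus of either side of \eqref{eq:FK} equal
\begin{equation}\label{eq:Size}
 \tfrac12e^{2\pi(|v_t|-\Lambda)}+\cO(\eps).
\end{equation}
Along a subsequence, each $V_t$ either is bounded or tends to infinity. Call $t$ \emph{large} in the second case, which is equivalent to $|v_t|-\Lambda\to+\infty$. We may assume that the signs of the $v_t$ are fixed. There is a large site, since the second difference is invertible on symmetric sequences.

Between two consecutive large sites, $v_t$ has bounded second differences, so it is linear up to $\cO(1)$. If there are intermediate sites, the two end values must have opposite signs, since otherwise the intermediate sites would be large. The end values are then $\pm\Lambda(1+o(1))$, so $|v_t|\le(1-\frac2n+o(1))\Lambda$ in between. By \eqref{eq:Size}, $V_t\to0$ at every site that is not large.

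\emph{The residue.} The trace of $DF^n$ is that of the product, over one period, of the matrices $\left(\begin{smallmatrix}2-V_t&-1\\1&0\end{smallmatrix}\right)$. Divide the factor at each large site by $-V_t$. These factors then tend to $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. The others tend to $\left(\begin{smallmatrix}2&-1\\1&0\end{smallmatrix}\right)$, whose $i$th power has upper left entry $i+1$. Hence $\tr DF^n/\prod_{t\ \mathrm{large}}(-V_t)$ tends to the product of the distances between consecutive large sites, which is at least one. Thus $|R|\to\infty$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{thm:Std}]
If the branch continues to a domain $U$, then so does its residue. Conversely, suppose that the residue extends to a holomorphic function $\tilde R$ on $U$. The curve $\{H=0\}\subset\bC\times U$ has exactly one point $o$ above $\eps=0$, and near $o$ it is the graph of the principal branch. Let $\mathcal X$ be the component of the normalization of this curve that contains $o$, and let $\varpi:\mathcal X\to U$ be the projection to $\eps$. By the identity theorem, the residue on $\mathcal X$ is $\tilde R\circ\varpi$.

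Every polygonal path in $U$ lifts to $\mathcal X$, from any point above its start. Local lifts exist because $\varpi$ is holomorphic and nonconstant. A lift over a half-open segment stays in a compact set, by Lem.~\ref{lem:Escape} and because normalization is proper. Its set of limit points is connected and lies in a discrete fiber, so the lift extends to the endpoint. In particular, $\varpi$ is onto.

The critical values of $\varpi$ are countable and do not include $0$. Any other point of $U$ can therefore be joined to $0$ by a polygonal path that avoids them. Every lift of this path ends at $o$, and lifts are unique away from critical values. So each noncritical value has exactly one preimage. Since $\varpi$ is open, it is injective. Its inverse is the required continuation.

For the second statement, if $\eps_1<\eps_a$, then Th.~\ref{thm:Main} gives the uniform bound. Conversely, suppose that the $R_\ell$ extend to a fixed neighborhood of $[0,\eps_1]$, which we may take to be bounded and convex. Then the $\Gamma_\ell$ continue to it, and Th.~\ref{thm:Exist} gives an analytic family of circles. For real $\eps$, each is a Lipschitz graph, by Birkhoff's theorem on rotational invariant circles of twist maps \cite{Mei92}. Since $K$ is an immersion, it follows that $1+u'>0$. Taking $N=(0,1/(1+u'))$ in \eqref{eq:Frame} gives
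\[
 T=\left\langle\frac1{(1+u'(\theta))(1+u'(\theta+\omega))}\right\rangle>0 .
\]
The family is thus nondegenerate on a neighborhood of $[0,\eps_1]$, and $\eps_1<\eps_a$.
\end{proof}

\section{Conjectures and Questions}\label{sec:Questions}

Our results bear on the four conjectures at the end of \cite{FM13} as follows.
\begin{enumerate}
\item Periodic orbits exist for all real $\eps$ and all $(m,n)$, with a suitable $\delta$ (Lem.~\ref{lem:PB}).
\item The conjectured behavior of the residue for small $\eps$ fails at period seven (Lem.~\ref{lem:Order}). We have not considered large $\eps$.
\item The inference from periodic orbits to a torus is valid when the orbits continue to a fixed complex neighborhood of the parameter interval (Th.~\ref{thm:Exist}). For the standard map it is enough that their residues do (Th.~\ref{thm:Std}). We have not proved the conjecture in its original form, at a single real $\eps$.
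\item A smooth, nondegenerate Diophantine torus is approached by symmetric orbits whose residues tend to zero (Lem.~\ref{lem:Shadow}, with $Q$ a point). Under \eqref{eq:Good}, if the residues of the principal branches are unbounded at some $\eps>0$, then $\eps\ge\eps_a(\omega)$.
\end{enumerate}

\noindent
Several questions remain.
\begin{itemize}
\item Does the residue determine the continuation of the orbit when $d\ge2$? The proof of Lem.~\ref{lem:Escape} uses a maximum principle for which we know no analogue.
\item Is $\eps_a(\omega)$ the value at which the torus of \eqref{eq:Model} disappears? Our results do not exclude a torus that survives beyond it with finite smoothness, or one whose twist passes through zero.
\item When does equality hold in \eqref{eq:Rate} for a maximal domain $U$?
\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:Borel}}\label{app:Borel}

The constant $C$ may increase from line to line. We first need a minimum modulus estimate.

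\begin{lem}\label{lem:Circle}
Given finitely many solid sequences and any sufficiently small $s>0$, there are circles $\mathcal C_\ell$, centered at $0$ and lying between $\partial D(s/2)$ and $\partial D(s)$, on which each of the sequences $f$ satisfies $|f|\ge\exp(-\lambda^C)$ and $|f'/f|\le\lambda^C$.
\end{lem}
\begin{proof}
Take $s$ so small that the upper bounds hold on $D(4s)$. Dividing $f$ by its maximum modulus there, we may assume that $|f|\le1$ on $D(4s)$ and that $|f(\zeta_0)|\ge\exp(-\lambda^C)$ for some $\zeta_0\in D(0)$. Let $\mathcal B$ be the Blaschke product for the disk $D(4s)$ formed from the zeros of $f$ in $D(3s)$. Then $|f/\mathcal B|\le1$. Each factor of $\mathcal B$ has modulus at most $1-\lambda^{-3}$ at $\zeta_0$, so there are at most $\lambda^C$ factors.

The function $-\log|f/\mathcal B|$ is nonnegative and harmonic on $D(3s)$, and is at most $\lambda^C$ at $\zeta_0$. By Harnack's inequality it is at most $\lambda^C$ on $D(2s)$, and so its gradient is at most $\lambda^C$ on $D(s)$.

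Choose $\mathcal C_\ell$ at distance at least $\lambda^{-C}$ from the zeros of all the given functions. On it, each Blaschke factor has modulus at least $\lambda^{-C}$ and logarithmic derivative at most $\lambda^C$. Combining these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:Borel}]
Let $f=\sum a_ie^{\phi_i}$. We use induction on $N$, taking $s$ small enough for all the sequences involved.

If $N=1$, then $\re\phi_1=\log|f/a_1|\le\lambda^C$ on the circle of Lem.~\ref{lem:Circle}, and hence inside it. Since $\phi_1(0)=0$, the Borel--Carath\'eodory inequality gives $|\phi_1|\le\lambda^C$ on $D(s/4)$.

If $N>1$, eliminate the last term by differentiation:
\[
 a_Nf'-(a_N'+a_N\phi_N')f=\sum_{i<N}b_ie^{\phi_i},\qquad
 b_i=a_Na_i'-a_N'a_i+a_ia_N(\phi_i-\phi_N)' .
\]
The left side and the $b_i$ are moderate. If all the $b_i$ are solid along a common subsequence, the induction hypothesis applies.

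Otherwise there are an index $i$ and a subsequence such that, for every $C'$, we have $\max_{D(0)}|b_i|\le\exp(-\lambda^{C'})$ for large $\ell$. Apply the three circles theorem to $D(0)\subset D(s)\subset D(2s)$. The interpolation exponent tends to $\frac12$, so the same statement holds on $D(s)$. On the circle of Lem.~\ref{lem:Circle} for $a_i$ and $a_N$, we then have
\[
 |(\phi_i-\phi_N)'|\le\left|\frac{b_i}{a_ia_N}\right|+\left|\frac{a_i'}{a_i}\right|+\left|\frac{a_N'}{a_N}\right|\le\lambda^C .
\]
By the maximum principle and integration from $0$, $\phi_i-\phi_N$ is small.
\end{proof}

\end{document}
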